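\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title{Quantum curves of arbitrary orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\bf Abstract}

A quantum curve is a solution of the string equation $[P,Q]=\hbar$ in ordinary differential operators. For operators of coprime orders, Schwarz proved that every commuting pair can be quantized without changing its companion matrix.

We remove the assumption on the orders. We determine all companion matrices of quantum curves and find exactly which commuting pairs can be quantized in the sense of Schwarz. We then prove that a commuting pair of any rank, with any spectral curve, has a formal quantization if and only if it has one modulo $\hbar^2$. This condition always holds in rank one. In every higher rank there are commuting pairs that are not even limits of quantum curves of bounded order; Dixmier's pair is an example.

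\section{Introduction}

Commuting ordinary differential operators are described by sheaves on algebraic curves \cite{KR,MUL}. For this reason the solutions of $[P,Q]=\hbar$ with $\hbar\neq0$ are called quantum curves \cite{M,S2}. Schwarz \cite{S1,S2} attached to a solution a polynomial matrix, its companion matrix. Let $p$ and $q$ be the orders of $P$ and $Q$. By the main theorem of \cite{S2} (Theorem 2.4), a matrix whose leading coefficient has simple spectrum is the companion matrix of $q$ solutions for every $\hbar$. This gives a way to quantize a commuting pair: one keeps the matrix and changes $\hbar$. The construction was developed in \cite{LiS} and related to Fourier duality in \cite{LuS}. Its hypothesis is satisfied by a solution only when $p$ and $q$ are coprime.

Our purpose is to decide which commuting pairs can be quantized when the orders are arbitrary.

We prove that for $\hbar\neq0$ a polynomial matrix is the companion matrix of $0$, $q$ or infinitely many quantum curves, and we give a criterion for each case (Theorems \ref{all} and \ref{main}). It follows that a commuting pair has a quantization in the sense of \cite{S2} if and only if the eigenvalues $y_i(u)$ of its companion matrix obey $u(y_i-y_j)\to\infty$ as $u\to\infty$ for all $i\neq j$. Conversely, every quantum curve with holomorphic coefficients in a disc arises in this way at all points of the disc, with at most one exception.

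For the other commuting pairs one can ask for any deformation that is a power series in $\hbar$. We show that only the first obstruction matters: such a deformation exists if and only if the linear equation $[P_1,Q]+[P,Q_1]=1$ is solvable (Theorem \ref{formal}). In rank one it is always solvable. In Section 4 we compare formal deformations with limits of actual quantum curves and show that the statement about rank one fails for every companion matrix of higher rank. In Section 5 we extend the existence results to matrix operators.

We use the Grassmannian description of the string equation from \cite{KS,S1}. Lemma \ref{normal} is a variant of the usual formal reduction of a connection \cite{WAS,DS}, in which the leading term is allowed to have multiple eigenvalues. The formal statement in rank one is essentially the WKB expansion, which was applied to the first Painlev\'e equation in \cite{N,GN}. In the quantization of bundles on smooth Lagrangian subvarieties, a deformation is known to induce a connection \cite{BGKP,BC}; the same idea gives the necessity in Theorem \ref{inner}. Our problem has additional obstructions, because the deformed module must again come from scalar differential operators.

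\section{Differential operators. Companion matrices.}

We fix $q\geq2$ and write $D=d/dx$. The coefficients of all operators belong to $\CC[[x]]$. A \emph{solution} is a pair of differential operators such that $[P,Q]=\hbar$ and $Q$ is normalized of order $q$, that is, $Q-D^q$ has order at most $q-2$. A solution is a \emph{quantum curve} if $\hbar\neq0$ and a \emph{commuting pair} if $\hbar=0$.

Let $\cH=\CC((z^{-1}))$, $\cH_+=\CC[z]$ and $\cH_-=z^{-1}\CC[[z^{-1}]]$. The degree of a series is its largest exponent. We put $u=z^q$ and $\partial=d/du$; a prime denotes the derivative with respect to $u$. Pseudodifferential operators act on $\cH$ by the rule $D\mapsto z$, $x\mapsto-d/dz$. Thus $\partial=-\frac1qD^{1-q}x$ and
\begin{equation}\label{tri}
\Big(\sum_{l\geq0}a_l(D)x^l\Big)z^j=\sum_{l\leq j}(-1)^l\frac{j!}{(j-l)!}\,a_l(z)z^{j-l}.
\end{equation}
Let $Gr$ be the set of subspaces of $\cH$ complementary to $\cH_-$. The first part of the next theorem is due to Sato (see \cite{MUL}) and the second to Schwarz \cite{S1,S2}.

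\begin{thm}\label{sato}
Every $V\in Gr$ equals $S\cH_+$ for a unique monic pseudodifferential operator $S$ of order zero. The formulas
$$Q=S^{-1}uS,\qquad P=S^{-1}(\hbar\partial+b)S$$
identify solutions with pairs $(V,b)\in Gr\times\cH$ such that $uV\subset V$ and $(\hbar\partial+b)V\subset V$, taken up to the transformations
\begin{equation}\label{gauge}
(V,b)\mapsto(\gamma V,\;b-\hbar\gamma'/\gamma),\qquad\gamma\in1+\cH_-.
\end{equation}
\end{thm}

We will also use this theorem over $\CC[\hbar]$ and $\CC[\hbar]/(\hbar^n)$, where the proof is the same. Indeed, the system (\ref{tri}) is triangular. Hence the conditions $Sz^j\in V$ determine one after another the series $a_l\in\cH_-$ in $S=1+\sum a_l(D)x^l$, and an operator preserving $\cH_+$ is differential. The remaining ingredients are that $Q$ is conjugate to $D^q$ and that an operator commuting with $D^q$ has constant coefficients. Both require only integration in $x$.

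If $P\neq0$, then $P$ and $b(D)$ have the same leading term. The transformations (\ref{gauge}) do not change the terms of $b$ of degree $\geq-q$. For $\hbar\neq0$ exactly one of them removes all the other terms; a series without such terms will be called \emph{truncated}.

Let $C_n$ be the group of $n$-th roots of unity. We define a divisor $r=r(b)$ of $q$ by
$$C_r=\{\epsilon\in C_q:\ \deg(b(z)-b(\epsilon z))\leq-q\}.$$
A solution is \emph{separated} if $r=1$. Solutions of coprime orders are separated. Notice that $b(z)-b(\epsilon z)$ never contains the term $z^{-q}$.

The \emph{rank} $\rho$ of a commuting pair is the greatest common divisor of the orders of the non-zero elements of $\CC[P,Q]$. Let $K=\CC((u^{-1}))$. The ring $\CC[u^{\pm1},b]$ is dense in the subfield $K[b]$ of the cyclic extension $\cH$ of $K$. Hence $K[b]=\CC((z^{-\rho}))$ and
$$C_\rho=\{\epsilon\in C_q:\ b(\epsilon z)=b(z)\}.$$
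In particular, a separated commuting pair has rank one.

Our calculations take place in the algebra $\fg=\End_K\cH$. The basis $1,z,\dots,z^{q-1}$ identifies it with the algebra of $q\times q$ matrices over $K$. Put $(\sigma_\epsilon f)(z)=f(\epsilon z)$. Every $X\in\fg$ has a unique expansion
$$X=\sum_{\epsilon\in C_q}X_\epsilon\sigma_\epsilon,\qquad X_\epsilon\in\cH,$$
and the terms with $\epsilon\neq1$ have trace zero. We set $\deg X=\max\deg X_\epsilon$; this is the largest amount by which $X$ raises the degree of a series. A non-zero matrix with entries in $\CC[u]$ has degree $>-q$, and a matrix with entries in $u^{-1}\CC[[u^{-1}]]$ has negative degree. We write $X'=[\partial,X]=\sum X_\epsilon'\sigma_\epsilon$. The notation $X\equiv Y$ means that $X-Y$ is an element of $\fg$ of degree $<-q$.

For $n\mid q$ let $\fd_n\cong\CC^n$ be the algebra spanned over $\CC$ by the $\sigma_\epsilon$ with $\epsilon\in C_n$. The algebra $\fd_q$ consists of all constant diagonal matrices. An element of $\fg$ of degree $n$ has leading term $z^nd$ with $d\in\fd_q$, and we call $d$ its leading coefficient. Let $G$ be the group of elements of degree zero with invertible leading coefficient, and $G_1$ the subgroup where this coefficient is $1$.

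Define $\theta\in\fd_q$ by $\theta z^i=\frac iqz^i$ for $0\leq i<q$. Then
\begin{equation}\label{theta}
\tr(\theta\sigma_\epsilon)=\frac1q\sum_{i=0}^{q-1}i\epsilon^i=\frac1{\epsilon-1}\neq0\qquad(\epsilon\neq1).
\end{equation}
The connection $\partial_0=\partial-u^{-1}\theta$ annihilates $1,\dots,z^{q-1}$. For $g\in G$ we have $\deg g'<-q$, and therefore
\begin{equation}\label{conn}
g\partial_0g^{-1}\equiv\partial-u^{-1}\theta.
\end{equation}

Given a solution, choose polynomials $e_0,\dots,e_{q-1}\in\cH_+$ with $\deg e_i=i$. They form a basis of $\cH_+$ over $\CC[Q]$, which we call \emph{monic} if all $e_i$ are monic. The \emph{companion matrix} is defined by
$$Pe_i=\sum_jM_i^j(Q)e_j.$$
As in \cite[Section 2]{S2} and \cite{LiS}, we allow any such basis; a change of basis conjugates $M$ by a constant triangular matrix. We regard $M$ as the element $z^i\mapsto\sum_jM_i^j(u)z^j$ of $\fg$. If $g\in G$ is defined by $gz^i=Se_i$, then $V=g\cH_+$ and
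\begin{equation}\label{comp}
g(\hbar\partial_0+M)g^{-1}=\hbar\partial+b.
\end{equation}
Conversely, suppose that a polynomial matrix $M$ obeys (\ref{comp}) for some $g\in G$ and $b\in\cH$. Then $(g\cH_+,b)$ gives a solution whose companion matrix in the basis $S^{-1}gz^i$ is $M$. Monic bases correspond to $g\in G_1$. By (\ref{conn}), the equation (\ref{comp}) implies
\begin{equation}\label{finite}
gMg^{-1}\equiv b+\hbar u^{-1}\theta.
\end{equation}
If $\deg M=p$, this congruence involves only the first $p+q+1$ coefficients of $g$ and $b$. It is a finite system of algebraic equations.

\begin{thm}\label{all}
Let $\hbar\neq0$. A polynomial matrix $M$ is the companion matrix of a quantum curve if and only if (\ref{finite}) holds for some $g\in G$ and $b\in\cH$. A quantum curve is uniquely determined by $\hbar$ and by its companion matrix in a monic basis.
\end{thm}

We need two lemmas. Both rest on the formula
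\begin{equation}\label{basic}
(\hbar\partial+\tilde b)f\sigma_\epsilon-f\sigma_\epsilon(\hbar\partial+b)=\big(\hbar f'+(\tilde b(z)-b(\epsilon z))f\big)\sigma_\epsilon .
\end{equation}

\begin{lem}\label{normal}
Let $\hbar\in\CC$, $b\in\cH$ and an integer $\kappa$ satisfy one of the following conditions:

(i) $\kappa>-q$, and $\deg(b(z)-b(\epsilon z))\geq\kappa$ for all $\epsilon\in C_q\setminus\{1\}$;

(ii) $\kappa=-q$ and $\hbar\neq0$.

\noindent Let $E\in\fg$ and $\deg E\leq m<\kappa$. Then there are $h\in G_1$ and $c\in\cH$ such that
$$h(\hbar\partial+b+E)h^{-1}=\hbar\partial+b+c,\qquad\deg(h-1)\leq m-\kappa,\quad\deg c\leq m.$$
If $E_\epsilon=0$ for all $\epsilon$ outside a subgroup of $C_q$, then $h$ can be chosen with the same property.
\end{lem}

To prove the lemma we first add the component $E_1$ to $b$. This preserves (i) and (ii), so we may assume that $E_1=0$. For $\epsilon\neq1$ the equation
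$$\hbar X_\epsilon'+(b(z)-b(\epsilon z))X_\epsilon=E_\epsilon$$
can be solved term by term with $\deg X_\epsilon\leq m-\kappa<0$. If $\deg(b(z)-b(\epsilon z))>-q$, the leading term of the left side comes from the second summand. Otherwise we are in case (ii) and this degree is $<-q$. Then the leading term comes from the first summand, which takes $z^n$ to $\hbar\frac nqz^{n-q}\neq0$ for $n<0$. By (\ref{basic}), the element $X=\sum_{\epsilon\neq1}X_\epsilon\sigma_\epsilon$ obeys $[\hbar\partial+b,X]=E$. Hence
$$(1+X)(\hbar\partial+b+E)(1+X)^{-1}=\hbar\partial+b+XE(1+X)^{-1}.$$
The new error has degree $\leq2m-\kappa<m$. We repeat this step; the product of the factors $1+X$ converges to the required $h$. The last assertion is clear from the construction.

\begin{lem}\label{rigid}
Suppose that $h\in G$ and $(\hbar\partial+\tilde b)h=h(\hbar\partial+b)$. Assume either that $\hbar\neq0$ and $b,\tilde b$ are truncated, or that $\hbar=0$. Then there is $\eta\in C_q$ such that $\tilde b(z)=b(\eta z)$ and $h_\epsilon=0$ for $\epsilon\notin\eta C_{r(b)}$. If $\hbar\neq0$, all $h_\epsilon$ are constants.
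\end{lem}

Indeed, (\ref{basic}) gives $\hbar h_\epsilon'=(b(\epsilon z)-\tilde b(z))h_\epsilon$. Choose $\eta$ with $\deg h_\eta=0$. Then $\deg(h_\eta'/h_\eta)<-q$, so $\tilde b(z)=b(\eta z)$ in both cases. For any non-zero $h_\epsilon$ we have $\deg(h_\epsilon'/h_\epsilon)\leq-q$, hence $\epsilon\in\eta C_{r(b)}$. If $b$ is truncated, this implies $b(\epsilon z)=b(\eta z)$ and $\hbar h_\epsilon'=0$. The lemma is proved.

Now we can prove Theorem \ref{all}. If (\ref{finite}) holds, then (\ref{conn}) gives $g(\hbar\partial_0+M)g^{-1}\equiv\hbar\partial+b$, and Lemma \ref{normal}(ii) produces a solution of (\ref{comp}). For uniqueness, take two solutions $(g,b)$ and $(\tilde g,\tilde b)$ of (\ref{comp}) with $g,\tilde g\in G_1$ and with $b,\tilde b$ truncated. By Lemma \ref{rigid}, $\tilde gg^{-1}$ belongs to $\fd_q\cap G_1=\{1\}$. This completes the proof.

Let us call a polynomial matrix $M$ \emph{weakly regular} if it has the following two properties:

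(R1) its eigenvalues $y_1(u),\dots,y_q(u)$ obey $u(y_i-y_j)\to\infty$ as $u\to\infty$ for $i\neq j$;

(R2) some element of $\CC[u,M]$ has degree coprime with $q$ and an invertible leading coefficient.

\noindent The next theorem shows that this is the exact hypothesis for the theorem of Schwarz.

\begin{thm}\label{main}
The following properties of a polynomial $q\times q$ matrix $M$ are equivalent.

1) $M$ is weakly regular.

2) For some $\hbar\in\CC$ it is the companion matrix of a separated solution.

3) For every $\hbar\in\CC$ it is the companion matrix of exactly $q$ solutions, and all of them are separated.

4) For some $\hbar\neq0$ the set of solutions with companion matrix $M$ is finite and non-empty.

5) It is a companion matrix for two different values of $\hbar$.
\end{thm}

We first derive 3) from 2). Let (\ref{comp}) hold for $\hbar=\hbar_1$ with $r(b)=1$. For any $\hbar$ we have
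$$g(\hbar\partial_0+M)g^{-1}=\hbar\partial+b+E,\qquad E=(\hbar-\hbar_1)(g\partial_0g^{-1}-\partial),$$
and $\deg E\leq-q$ by (\ref{conn}). Lemma \ref{normal}(i) with $\kappa=1-q$ gives a solution $(\tilde V,\tilde b)$ with companion matrix $M$ and $\deg(\tilde b-b)\leq-q$. It is separated. By Lemma \ref{rigid}, the solutions with this $\hbar$ and this matrix are precisely $(\sigma_\eta\tilde V,\tilde b(\eta z))$, $\eta\in C_q$. They are distinct, because the series $\tilde b(\eta z)$ differ in degrees $>-q$.

Clearly 3) implies 4) and 5). It also implies 1). For $\hbar=0$ it gives $M=g^{-1}bg$ with $r(b)=1$. The eigenvalues of $M$ are the series $b(\epsilon z)$, so (R1) holds. The rank is one, so $\CC[u,b]$ contains series of all sufficiently large degrees, and (R2) follows. It remains to derive 2) from each of 1), 4) and 5).

Assume 1). Let $N\in\CC[u,M]$ have leading term $z^nd$, where $n$ is coprime with $q$ and $d$ is invertible. Then $n>-q$. Since $i\mapsto i+n$ is a single cycle modulo $q$, an invertible constant diagonal matrix conjugates $z^nd$ to $\lambda z^n$, where $\lambda^q=\det d$. By Lemma \ref{normal}(i) with $\hbar=0$ and $\kappa=n$, there is $g\in G$ such that $gNg^{-1}$ is a series of degree $n$. Its centralizer in $\fg$ is $\cH$ by (\ref{basic}). Hence $b=gMg^{-1}\in\cH$, and (R1) says that $r(b)=1$.

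Assume 4), and take a solution $(V,b)$ with $b$ truncated. The invertible elements $h\in\fd_r$ commute with $\hbar\partial+b$. Thus all $(hV,b)$ have companion matrix $M$, and different subspaces $hV$ give different solutions. The group $(\CC^*)^r$ has no proper subgroup of finite index, so it must fix $V$. If $r>1$, we obtain $\sigma_\epsilon V=V$ for some $\epsilon\neq1$. Then $gMg^{-1}\sigma_\epsilon$ preserves the free $\CC[u]$-module $V$, and its trace is a polynomial in $u$. By (\ref{finite}) and (\ref{theta}) this trace equals $\frac{\hbar}{\epsilon-1}u^{-1}+O(u^{-2})$. The contradiction shows that $r=1$.

Assume 5). Let $(g_k,b_k)$ solve (\ref{comp}) for $\hbar=\hbar_k$, where $k=1,2$. Put $h=g_2g_1^{-1}$, and let $d$ be its leading coefficient. From (\ref{finite}) we get
\begin{equation}\label{two}
\sum_\epsilon\big(b_2(z)-b_1(\epsilon z)\big)h_\epsilon\sigma_\epsilon\equiv(\hbar_1-\hbar_2)u^{-1}\theta d.
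\end{equation}
Replacing $g_1$ by a suitable $\sigma_\eta g_1$, we may assume that $\deg h_1=0$. Then $b_2-b_1\equiv\beta u^{-1}$ for a constant $\beta$. Put $r=r(b_1)$. For $\epsilon\notin C_r$ the series $b_2(z)-b_1(\epsilon z)$ has degree $>-q$, so $\deg h_\epsilon<0$. Hence $d\in\fd_r$. The components of (\ref{two}) with $\epsilon\in C_r$ now give
$$\beta d=(\hbar_1-\hbar_2)\Big(\sum_{\epsilon\in C_r}\theta_\epsilon\sigma_\epsilon\Big)d.$$
As $d$ is invertible, the sum in parentheses is a scalar. But $\theta_\epsilon=\frac1q\tr(\theta\sigma_\epsilon^{-1})\neq0$ for $\epsilon\neq1$. Therefore $r=1$, and the theorem is proved.

Let us compare this with \cite{S2}. There $M$ is called regular if the leading coefficient of the matrix $z^{j-i}M_i^j(z^q)$ has $q$ distinct eigenvalues. If the leading term of $M$ is $z^pd$, that coefficient is the product of $d$ and the permutation $i\mapsto i+p$. For $p$ coprime with $q$ a regular matrix is weakly regular, and we recover Theorem 2.4 of \cite{S2}. For a non-zero companion matrix, (\ref{finite}) shows that each eigenvalue of that coefficient has multiplicity $\gcd(p,q)$. So the theorem of \cite{S2} has to be read with $p$ and $q$ coprime, as in \cite{S1}. For instance, $\mathrm{diag}(u,-u)$ is regular but is not a companion matrix.

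\begin{cor}\label{moduli}
The moduli space of separated solutions of orders $(p,q)$ does not depend on $\hbar\in\CC$. More precisely, a separated solution has, for every $\hbar$, a unique counterpart with the same companion matrix in monic bases. The counterpart has the same orders, and its Taylor coefficients are polynomials in $\hbar$.
\end{cor}

The construction in the proof of 3) multiplies $g$ by an element of $G_1$ and preserves the terms of $b$ of degree $>-q$. Uniqueness follows from Lemma \ref{rigid}. The construction divides only by the leading coefficients of the series $b(z)-b(\epsilon z)$, which do not depend on $\hbar$. Hence it can be carried out over $\CC[\hbar]$.

For $\hbar\neq0$ separation is a very mild restriction.

\begin{cor}\label{shift}
A quantum curve whose coefficients are holomorphic in a disc is separated at every point of the disc, with at most one exception.
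\end{cor}

Indeed, $S$ can be chosen with coefficients holomorphic in the disc, and $SPS^{-1}=-\frac\hbar qD^{1-q}x+b(D)$. If we expand at $x_0$, then $b$ is replaced by $b-\frac{\hbar x_0}qz^{1-q}$. The coefficient of $z^{1-q}$ vanishes for at most one $x_0$, and $1-q$ is coprime with $q$.

\section{Quantization}

Following \cite{S2,LiS}, we call a quantum curve a \emph{quantization} of a commuting pair if the two have a common companion matrix. The equivalence of 2), 3) and 5) in Theorem \ref{main} gives

\begin{thm}\label{exact}
A separated commuting pair has a quantization for every $\hbar\neq0$. A commuting pair that is not separated has no quantization for any $\hbar\neq0$.
\end{thm}

Thus pairs of rank $\rho\geq2$ never have a quantization. In rank one both cases occur, even for constant coefficients. Take $Q=D^4+4D$. If $P=D^6+6D^3+6$, then
$$P^2=Q^3+8D^3+36,\qquad b=z^6+4z^{-3}+\cdots,$$
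so this pair of orders $(6,4)$ is separated. If $P=D^{10}+10D^7+30D^4+20D$, then
$$P^2=Q^5+20Q^2+16D^5+80D^2,\qquad b=z^{10}+10z^{-2}+8z^{-5}+\cdots,$$
so $\rho=1$ and $r=2$.

We therefore allow the companion matrix to vary. A \emph{formal quantization} of a commuting pair $(P,Q)$ is a pair of series
$$P_\hbar=P+\sum_{n\geq1}\hbar^nP_n,\qquad Q_\hbar=Q+\sum_{n\geq1}\hbar^nQ_n,\qquad[P_\hbar,Q_\hbar]=\hbar,$$
where the differential operators $Q_n$ have order at most $q-2$ and the $P_n$ have bounded order.

\begin{thm}\label{formal}
A commuting pair $(P,Q)$ has a formal quantization if and only if there are differential operators $P_1,Q_1$ such that
\begin{equation}\label{first}
[P_1,Q]+[P,Q_1]=1.
\end{equation}
Every commuting pair of rank one has a formal quantization in which $P_\hbar$ has the same order and the same leading term as $P$.
\end{thm}

Let $(V,b)$ correspond to the pair, with $V=g\cH_+$ and $g\in G$. By (\ref{basic}) we have $\fg=\fl\oplus[b,\fg]$, where
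$$\fl=\bigoplus_{\epsilon\in C_\rho}\cH\sigma_\epsilon,\qquad[b,\fg]=\bigoplus_{\epsilon\notin C_\rho}\cH\sigma_\epsilon,$$
and $\fl$ is the centralizer of $b$. Let $\fa=\{X\in\fg:XV\subset V\}$; in the basis $gz^i$ this is the algebra of polynomial matrices. Let $\langle X,Y\rangle$ be the coefficient of $u^{-1}$ in $\tr XY$. With respect to this form $\fa^\perp=\fa$. The connection $\partial_V=g\partial_0g^{-1}$ preserves $V$.

The proof of the theorem goes through the following condition:
\begin{equation}\label{star}
(\partial+c+[b,W])V\subset V\quad\text{for some }c\in\cH,\ W\in\fg.
\end{equation}

A formal quantization obviously gives (\ref{first}). Let us derive (\ref{star}) from (\ref{first}). The operator $[Q,aD^k]$ equals $q\frac{da}{dx}D^{k+q-1}$ plus terms of lower order. Hence there is a differential operator $U$ such that $Q_1-[U,Q]$ has order at most $q-2$. Subtracting $([U,P],[U,Q])$ from $(P_1,Q_1)$ does not affect (\ref{first}). So we may assume that $(P+\hbar P_1,Q+\hbar Q_1)$ is a solution over $\CC[\hbar]/(\hbar^2)$. By Theorem \ref{sato} it corresponds to a pair $(V_\hbar,b+\hbar c)$ that reduces to $(V,b)$. The module $V_\hbar$ is generated over $\CC[u,\hbar]/(\hbar^2)$ by the vectors $Sz^i=v_i+\hbar w_i$, $0\leq i<q$. Define $W\in\fg$ by $Wv_i=w_i$. Then $V_\hbar=(1+\hbar W)(V+\hbar V)$, and modulo $\hbar^2$
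\begin{equation}\label{start}
(1+\hbar W)^{-1}(\hbar\partial+b+\hbar c)(1+\hbar W)=b+\hbar(\partial+c+[b,W]).
\end{equation}
The invariance of $V_\hbar$ gives (\ref{star}).

The main step is to construct a formal quantization from (\ref{star}). After conjugation by an element of $1+\cH_-$ we may assume that $c$ is truncated. Put
$$\delta=\partial+c,\qquad\nabla=b+\hbar\delta,\qquad\delta_V=\delta+[b,W],\qquad\nu=\gcd(\rho,r(c)).$$
The algebra $\fd_\nu\cong\CC^\nu$ commutes with $b$ and $\delta$. Its subalgebra $\fz=\fd_\nu\cap\fa$ is spanned by orthogonal idempotents $\pi_j$ with sum $1$. The averaging $X\mapsto\sum\pi_jX\pi_j$ is a projection onto the operators commuting with $\fz$. It preserves $\fl$, and it takes operators preserving $V$ to operators preserving $V$. Applying it to $\delta_V$, we may assume that $W$ commutes with $\fz$.

We claim that
\begin{equation}\label{coker}
\fa+[b,\fg]+[\delta_V,\fl]=\fz^\perp.
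\end{equation}
For $Y\in\fl$ we have $[\delta_V,Y]=[\delta,Y]+[b,[W,Y]]$, so $\delta_V$ may be replaced here by $\delta$. The map $f\mapsto f'+(c(z)-c(\epsilon z))f$ is surjective on $\cH$ if $\epsilon\notin C_{r(c)}$. If $\epsilon\in C_{r(c)}$, it is the map $f\mapsto f'$, and its image consists of the series without the term $z^{-q}$. Hence $[b,\fg]+[\delta,\fl]=\fd_\nu^\perp$. The quotient $\fg/\fd_\nu^\perp$ is dual to the finite-dimensional space $\fd_\nu$. The image of $\fa$ in this quotient has annihilator $\fd_\nu\cap\fa^\perp=\fz$. This proves (\ref{coker}).

We now look for $h\in1+\hbar\fg[[\hbar]]$ that commutes with $\fz$ and satisfies
\begin{equation}\label{ind}
h^{-1}\nabla h=b+\hbar\delta_V+\sum_{k\geq2}\hbar^kE_k
\end{equation}
with all $E_k$ in $\fa$. Suppose that $h$ commutes with $\fz$ and that (\ref{ind}) holds with $E_k\in\fa$ for $2\leq k\leq n$. By (\ref{start}), for $n=1$ we can take $h=1+\hbar W$. For $\pi\in\fz$ we have
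$$\tr\big(\pi(h^{-1}\nabla h-\nabla)\big)=\tr\big(\pi h^{-1}[b+\hbar c,h]\big)+\hbar\tr(\pi h^{-1}h')=\hbar\big(\tr(\pi\log h)\big)',$$
because $\pi$ commutes with $h$. A derivative does not contain $u^{-1}$. Therefore $E_{n+1}\in\fz^\perp$, and (\ref{coker}) gives $X\in\fg$ and $Y\in\fl$ such that
$$E_{n+1}+[b,X]+[\delta_V,Y]\in\fa.$$
The operators $E_{n+1}$, $b$ and $\delta_V$ commute with $\fz$. By averaging we may assume that $X$ and $Y$ commute with $\fz$ too. Replace $h$ by
$$h(1+\hbar^nY+\hbar^{n+1}X).$$
Since $[b,Y]=0$, this adds $\hbar^{n+1}([b,X]+[\delta_V,Y])+O(\hbar^{n+2})$ to (\ref{ind}). The induction step is complete, and the successive $h$ converge $\hbar$-adically.

Modulo any power of $\hbar$, the module $hV[[\hbar]]$ is invariant under $u$ and $\nabla$. It is complementary to $\cH_-[[\hbar]]$, because this is true modulo $\hbar$. Theorem \ref{sato} gives compatible solutions over all the rings $\CC[\hbar]/(\hbar^n)$. The order of $P_\hbar=S^{-1}(\hbar\partial+b+\hbar c)S$ is bounded independently of $n$, so we have a formal quantization.

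Finally, let $\rho=1$. Then $\fl=\cH$, and (\ref{conn}) shows that $\partial_V=\partial+c+[b,W]$ with $\deg c\leq-q$. Thus (\ref{star}) holds, and $b+\hbar c$ has the same leading term as $b$. Theorem \ref{formal} is proved.

The condition (\ref{first}) has a geometric form. For a commuting pair
$$\det(y-M(u))=\prod_{\epsilon\in C_q}(y-b(\epsilon z))=F(u,y)^\rho,$$
where $F=\sum F_{jk}u^jy^k$ is an irreducible polynomial, monic of degree $m=q/\rho$ in $y$. The equation $F=0$ defines the \emph{spectral curve}. The space $V$ is a finitely generated torsion-free module over its coordinate ring $A=\CC[u,b]$. This module is projective if the affine spectral curve is smooth.

\begin{thm}\label{inner}
If a commuting pair has a formal quantization, then there is a differential operator $T$ such that
\begin{equation}\label{T}
[T,Q]=F_y(Q,P).
\end{equation}
The converse holds if the $A$-module $V$ is projective.
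\end{thm}

Such an operator $T$ lifts the Hamiltonian vector field of $F$ from the spectral curve to the module $V$.

For the first assertion, write $\sum F_{jk}Q_\hbar^jP_\hbar^k=\hbar T+O(\hbar^2)$ and take the commutator with $Q_\hbar$. For the second we use the map
$$\Phi(X)=\sum_{j,k}F_{jk}u^j\sum_{\alpha+\beta=k-1}b^\alpha Xb^\beta,$$
which appears in Higman's criterion of projectivity. For $X\in\fg$ we have $[b,\Phi(X)]=\Phi([b,X])=[F(u,b),X]=0$. On $\fl$ the map $\Phi$ is multiplication by $\phi=F_y(u,b)\neq0$. Moreover, $\Phi(\partial)\in\phi\partial+\cH$.

The same formula maps the $\CC[u]$-linear endomorphisms of any $A$-module to $A$-linear ones, and it commutes with composition with $A$-linear maps. Let $\lambda:A\to\CC[u]\subset A$ take an element to its last coordinate in the basis $1,b,\dots,b^{m-1}$. Then $\Phi(\lambda)1=1$, so $\Phi(\lambda)$ is the identity of $A$. Passing to direct sums and direct summands, we see that the identity of the projective module $V$ belongs to $\Phi(\fa)$. Hence $\Phi(\fa)=\End_AV=\fl\cap\fa$.

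By (\ref{T}), the operator $\tilde T=STS^{-1}$ belongs to $\phi\partial+\cH$. Both $\tilde T$ and $\Phi(\partial_V)$ preserve $V$, and their difference lies in $\fl$. So $\tilde T=\Phi(\partial_V+a)$ for some $a\in\fa$. Then $\Phi(\partial_V+a-\partial)\in\cH$, which means that $\partial_V+a-\partial\in\cH+[b,\fg]$. This is (\ref{star}), and the theorem follows.

\section{Classical limits}

We call a commuting pair a \emph{classical limit} if there is a sequence of quantum curves, of bounded orders, whose Taylor coefficients converge to those of the pair. The corresponding values of $\hbar$ then tend to zero.

\begin{thm}\label{limit}
A commuting pair that has a formal quantization is a classical limit. In particular, every commuting pair of rank one is a limit of quantum curves of the same orders.
\end{thm}

Let $f_1,f_2,\dots\in\CC[[\hbar]]$ be the Taylor coefficients of $P_\hbar$ and $Q_\hbar$ with respect to $x$. They belong to $\Bbbk[[\hbar]]$ for a countable algebraically closed field $\Bbbk\subset\CC$. The $\Bbbk$-homomorphisms from the domain $\Bbbk[f_1,\dots,f_n]$ to $\CC$ form an irreducible variety in $\CC^n$ that contains the point $(f_1(0),\dots,f_n(0))$. The non-injective homomorphisms lie in a countable union of proper subvarieties. By Baire's theorem there is an injective homomorphism within distance $1/n$ of this point. It extends to an embedding of the countable field $\Bbbk(\hbar,f_1,f_2,\dots)$ into $\CC$. The string equation is a system of polynomial equations over $\mathbb{Z}$ for $\hbar$ and the Taylor coefficients. So the embedding takes $(P_\hbar,Q_\hbar)$ to a quantum curve of the same orders. Letting $n\to\infty$ we obtain the theorem.

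The converse needs a hypothesis. The pair $(0,D^2)$ is the limit of the quantum curves $(tD,D^2+tx)$ as $t\to0$. It has no formal quantization, since the solutions $-\frac12D^{-1}x+c(D)$ of $[P_1,D^2]=1$ are not differential operators. Let us say that a commuting pair has \emph{true rank} if every differential operator commuting with $Q$ is a rational function of $P$ and $Q$.

\begin{thm}\label{converse}
If a commuting pair of true rank is a classical limit, then (\ref{T}) has a solution. Hence for a pair of true rank with smooth affine spectral curve the following are equivalent: it is a classical limit; it has a formal quantization; (\ref{first}) is solvable; (\ref{T}) is solvable.
\end{thm}

By the preceding theorems it is enough to prove the first assertion. Let $(P^{(n)},Q^{(n)})$ be quantum curves with commutators $\hbar_n$ that tend to $(P,Q)$. Their companion matrices $M_n$ in the basis $z^i$ have bounded degree and tend to $M$. Let $F_n(u,y)$ be the monic polynomial of degree $m=q/\rho$ in $y$ whose roots have the power sums $\frac1\rho\tr M_n^k$, $1\leq k\leq m$. Then $F_n\to F$. Let $\varepsilon_n>0$ be the maximum of $|\hbar_n|$ and the absolute values of the coefficients of the polynomial matrix $F_n(u,M_n)$. Passing to a subsequence, we may assume that
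$$\varepsilon_n^{-1}\hbar_n\to\lambda,\qquad\varepsilon_n^{-1}F_n(u,M_n)\to N,\qquad(\lambda,N)\neq(0,0).$$

Put $T_n=\varepsilon_n^{-1}F_n(Q^{(n)},P^{(n)})$, with the powers of $Q^{(n)}$ on the left. The unitriangular maps $u^kz^i\mapsto(Q^{(n)})^kz^i$ of $\cH_+$, where $0\leq i<q$, converge together with their inverses. They identify $T_n$ with
$$\varepsilon_n^{-1}F_n(u,\hbar_n\partial_0+M_n)=\varepsilon_n^{-1}F_n(u,M_n)+\varepsilon_n^{-1}\hbar_nR_n.$$
Here $R_n$ is a convergent sequence of matrix differential operators in $u$, of bounded order and with polynomial coefficients of bounded degree. Hence $T_nz^j$ converges for every $j$. By (\ref{tri}), the $T_n$ converge coefficientwise to a differential operator $T$. Taking the limit of $[T_n,Q^{(n)}]$, we get $[T,Q]=\lambda F_y(Q,P)$. It remains to show that $\lambda\neq0$.

Suppose that $\lambda=0$. Then $T$ commutes with $Q$, and its matrix is $N$. By the true rank assumption $N=\tau(u,M)$, where $\tau\in\CC(u)[y]$ has degree less than $m$ in $y$. Fix a value of $u$ at which $\tau$ is regular and $F$ has simple roots $y_1,\dots,y_m$, and omit it from the notation. Let $y_{i,n}\to y_i$ be the roots of $F_n$. Exactly $\rho$ eigenvalues of $M_n$ tend to $y_i$. Since $\varepsilon_n^{-1}F_n(M_n)-\tau(M_n)\to0$, each such eigenvalue $\mu_n$ obeys $F_n(\mu_n)=\varepsilon_n(\tau(y_i)+o(1))$. Therefore
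$$\mu_n-y_{i,n}=\varepsilon_n\Big(\frac{\tau(y_i)}{F_y(y_i)}+o(1)\Big).$$
The equalities $\tr M_n^k=\rho\sum_iy_{i,n}^k$ now give
$$\sum_{i=1}^my_i^{k-1}\frac{\tau(y_i)}{F_y(y_i)}=0,\qquad1\leq k\leq m.$$
Hence $\tau(y_i)=0$ for all $i$. This holds for almost all $u$, so $\tau=0$ and $N=0$. The contradiction proves the theorem.

As an example, consider Dixmier's operators \cite{DIX}
$$Q=L^2+2x,\qquad P=L^3+\tfrac32(xL+Lx),\qquad L=D^2+x^3+\alpha.$$
They commute, and $P^2-Q^3$ is a constant, so $F_y(Q,P)=2P$.

\begin{cor}\label{dix}
Dixmier's pair is not a classical limit and has no formal quantization.
\end{cor}

By Theorems \ref{limit} and \ref{converse} it suffices to show that $[T,Q]\in\CC P$ implies $T\in\CC[P,Q]$. We use leading symbols as in \cite{DIX}. Write $T=\sum t_jD^j$. The coefficient of $D^{j+3}$ in $[T,Q]$ is $-4\,dt_j/dx$ plus an expression in the $t_i$ with $i>j$. By descending induction all $t_j$ are polynomials. Give $x$ weight $2$ and $D$ weight $3$. The symbols of top weight of $Q$ and $P$ are $f^2$ and $f^3$, where $f=\xi^2+x^3$.

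Let $t$ be the symbol of top weight $w$ of $T\neq0$. If $\{t,f\}\neq0$, then $\{t,f^2\}$ is a non-zero multiple of $f^3$. So $w=11$, $t=a_1x\xi^3+a_2x^4\xi$, and
$$\{t,f\}=-2a_1\xi^4+(9a_1-8a_2)x^3\xi^2+3a_2x^6$$
must be a non-zero multiple of $f^2$. This is impossible. Thus $\{t,f\}=0$, and Euler's identity shows that $t^6$ is proportional to $f^w$. As $f$ is irreducible, $t$ is proportional to a power $f^k$. For $k\neq1$ we can lower the weight of $T$ by subtracting a monomial in $P$ and $Q$.

It remains to exclude $t=f$. In that case $[T,Q]$ has smaller weight than $P$, so $[T,Q]=0$. The same argument, applied to $Q-T^2$, gives $Q=(T+c_1)^2+c_2$ with constants $c_1,c_2$. The coefficients of $D^3$ and $D^2$ force $T+c_1=L$, and then $2x=c_2$. This contradiction proves the corollary.

Commuting pairs of rank $\rho\geq2$ with given spectral curve and sheaf depend on functional parameters \cite{KR}. The next theorem shows that quantizability always depends on these parameters, and that no finite jet of the coefficients decides it.

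\begin{thm}\label{dense}
Let $(P,Q)$ be a commuting pair of rank $\rho\geq2$ and let $n\geq1$. There are two commuting pairs, with the same companion matrix as $(P,Q)$ and congruent to it modulo $x^n$, such that the first has a formal quantization and the second is not a classical limit.
\end{thm}

Both pairs will have the form $(hV,b)$, where $h\in\fl$ and $\deg(h-1)\leq-k$ with $k$ large. Such a pair has the same companion matrix by (\ref{comp}). To check the congruence, write $hV=SS_1\cH_+$ with $S_1=1+\sum a_l(D)x^l$ and $a_l\in\cH_-$. We show by induction that $\deg a_j\leq j-k$. By (\ref{tri}) and the induction hypothesis, the vector $S_1z^j-S^{-1}hSz^j$ differs from $(-1)^jj!\,a_j$ by terms of degree $\leq j-k$. It belongs to $S_1\cH_+$, which has no non-zero vector of negative degree. The inequality follows. The new pair is $(S_1^{-1}PS_1,S_1^{-1}QS_1)$. It differs from $(P,Q)$ by monomials $x^lD^i$ with $i\geq0$ and $i-l\leq\max(\deg b,q)-k$. For large $k$ this forces $l\geq n$.

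To construct the first pair, take $k$ coprime with $q$. Every element of $\fg$ is the sum of an element of $\fa$ and an element of negative degree. Choose $a\in\fa$ with $\deg(a-z^k)<0$. Then
$$\partial_V+a=\partial+z^k+E+[b,W],\qquad E\in\fl,\quad\deg E<0,\quad W\in\fg.$$
Apply Lemma \ref{normal}(i) to $\partial+z^k+E$ with $\kappa=k$. We get $h\in\fl$ with $\deg(h-1)<-k$ such that
$$h(\partial_V+a)h^{-1}=\partial+c+[b,hWh^{-1}],\qquad c\in\cH.$$
This operator preserves $hV$. So $(hV,b)$ satisfies (\ref{star}) and has a formal quantization.

For the second pair we first show that \emph{the Taylor coefficients of a classical limit generate a field of finite transcendence degree over $\mathbb{Q}$}. Fix a bound for the order of $P$. Let $R$ be the $\mathbb{Q}$-algebra generated by $\hbar^{\pm1}$ and by indeterminate Taylor coefficients of $P$ and $Q$, subject to $[P,Q]=\hbar$. The element $\hbar$ and the coefficients of the companion matrix in the basis $z^i$ form a finite subset of $R$, say with $\ell$ elements. By Theorem \ref{all}, an automorphism of $\CC$ that fixes their values on a quantum curve fixes the curve. Hence the coefficients of the curve generate a field of transcendence degree at most $\ell$.

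Every residue field of the countable ring $R$ embeds into $\CC$. Thus for any $f_0,\dots,f_\ell\in R$, every prime ideal of $R$ meets the multiplicative set
$$\{\Psi(f_0,\dots,f_\ell):\ 0\neq\Psi\in\mathbb{Q}[t_0,\dots,t_\ell]\}.$$
This set therefore contains zero. So any $\ell+1$ Taylor coefficients obey a non-trivial relation over $\mathbb{Q}$ that is common to all our quantum curves. The relation passes to the limit, which proves the assertion.

Now let $\Bbbk$ be the countable field generated by $C_q$ and the Taylor coefficients of $S$. Take $h=1+f\sigma_\epsilon$, where $1\neq\epsilon\in C_\rho$ and the coefficients of $f=\sum_{j\geq k}f_jz^{-j}$ are algebraically independent over $\Bbbk$. Suppose that the pair given by $(hV,b)$ is a classical limit. Then it is defined over an extension $\Bbbk_1$ of $\Bbbk$ of finite transcendence degree. Its operator $\tilde S$ from Theorem \ref{sato} can be chosen over $\Bbbk_1$, and $\tilde S\cH_+=\gamma hV$ for some $\gamma\in1+\cH_-$. For $0\leq i<q$ the vector $\gamma hSz^i$ is a linear combination of the $\tilde Sz^j$ with $0\leq j\leq i$. Adjoin the finitely many coefficients of these combinations to $\Bbbk_1$. Then the $K$-linear operator $\gamma h=\gamma+\gamma f\sigma_\epsilon$ is defined over $\Bbbk_1$, and so is $f$. This contradicts the choice of $f$ and completes the proof.

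Two questions remain open. We do not know when a formal quantization of a non-separated pair can be chosen convergent in $\hbar$. We also have no necessary and sufficient condition for a pair of higher rank to be a classical limit if its rank is not true or its module $V$ is not projective.

\section{Matrix operators}

Let the coefficients of $P$ and $Q$ be $s\times s$ matrices, with $Q-D^q$ of order at most $q-2$. Theorem \ref{sato} holds, with the same proof, for subspaces $V\subset\cH^s$ (compare \cite[Theorem 2.5]{S2}). The series $b$ and $\gamma$ now belong to the algebra $\ft$ of $s\times s$ matrices over $\cH$, and $\gamma$ acts on $\hbar\partial+b$ by conjugation. We put $\fg=\End_K\cH^s=\bigoplus_\epsilon\ft\sigma_\epsilon$ and keep the remaining notation. The companion matrix of a commuting pair has size $qs$, and its characteristic polynomial is $\prod_\epsilon\det(y-b(\epsilon z))$.

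\begin{thm}\label{matrix}
Let $(P,Q)$ be a commuting pair of matrix operators such that the maps
$$\Delta_\epsilon:\ft\to\ft,\qquad f\mapsto b(z)f-fb(\epsilon z),$$
are invertible for all $\epsilon\in C_q\setminus\{1\}$. Then the pair has a formal quantization of the same orders. If, in addition, all $\Delta_\epsilon^{-1}$ raise the degree by less than $q$, then for every $\hbar\in\CC$ there is a solution with the same companion matrix.
\end{thm}

The first hypothesis says that $b(z)$ and $b(\epsilon z)$ have no common eigenvalue. It holds whenever the characteristic polynomial of the companion matrix has no multiple factors, that is, whenever the spectral curve is reduced. Both hypotheses hold if the leading coefficient of $b$ is a scalar and its degree is coprime with $q$, which is the situation of \cite[Theorem 2.6]{S2}.

To prove the theorem, let $\ft_{\leq-q}$ denote the elements of $\ft$ of degree at most $-q$. We claim that
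\begin{equation}\label{span}
\fg=\fa+[b,\fg]+\ft_{\leq-q}.
\end{equation}
The space $[b,\fg]$ contains $\ft\sigma_\epsilon$ for all $\epsilon\neq1$. Hence a linear functional vanishing on the right side has the form $\langle\,\cdot\,,Y\rangle$, where $Y\in\ft$, $\deg Y<0$ and $Y\in\fa^\perp=\fa$. Such an operator maps the vectors of $V$ of degree zero into $V\cap\cH_-^s=0$. These vectors span $\cH^s$ over $\cH$, so $Y=0$. This proves (\ref{span}).

We construct $h\in1+\hbar\fg[[\hbar]]$ and $c\in\hbar\,\ft_{\leq-q}[[\hbar]]$ such that
$$h^{-1}(\hbar\partial+b+c)h=b+\hbar\partial_V+\sum_{k\geq1}\hbar^kE_k$$
with all $E_k\in\fa$. Start with $h=1$ and $c=0$, and suppose that $E_k\in\fa$ for $k<n$. Replacing $h$ by $h(1+\hbar^nX)$ and $c$ by $c+\hbar^nc_n$ adds $[b,X]+c_n$ to $E_n$ and leaves the earlier terms unchanged. By (\ref{span}) we can make $E_n$ belong to $\fa$. In the limit the module $hV[[\hbar]]$ gives a formal quantization of the same orders, as in Section 3.

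For the second assertion we repeat the derivation of 3) from 2) in Theorem \ref{main}. Its existence part uses only Lemma \ref{normal} with $\kappa=1-q$. At each step of that lemma one has to invert the sum of $\Delta_\epsilon$ and a map that lowers the degree by at least $q$. Under our hypothesis the geometric series for the inverse converges, and the inverse raises the degree by at most $q-1$. Thus $\deg X\leq m-\kappa$ as before, and the rest of the argument is unchanged.

\end{document}
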